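\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\m{\mathfrak m}
\def\div{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Asymptotically Janus manifolds of negative mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the non-supersymmetric Janus solution is not a ground state of five-dimensional maximal gauged supergravity. For every non-zero jump of the dilaton there are smooth, complete solutions of the constraint equations with the same asymptotics and arbitrarily negative mass. In the opposite direction, we prove a positive mass inequality for asymptotically Janus spin manifolds under a strict form of the superpotential condition.
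\end{abstract}

\maketitle

\section{Introduction}

A static solution of a gravitational theory is regarded as non-perturbatively stable if no initial data with the same behavior at infinity have smaller energy. If the mass $\m$ is normalized to vanish on the given solution, this is the positive mass inequality
\begin{equation}\label{pm}
\m\geq 0.
\end{equation}
For Minkowski space, \eqref{pm} is due to Schoen--Yau \cite{SY} and Witten \cite{Wi1}. It fails for the Kaluza--Klein vacuum \cite{Wi2,BH}. For time-symmetric spin data modelled on anti-de Sitter space it was proved by Wang \cite{Wa} and Chru\'sciel--Herzlich \cite{CH}. Boucher \cite{Bo} and Townsend \cite{To} found that Witten's method accommodates scalar fields whose potential comes from a superpotential. This accounts for the stability of supersymmetric vacua.

Much less is known without supersymmetry. Ooguri and Vafa \cite{OV} have conjectured that the non-supersymmetric anti-de Sitter vacua of string theory are unstable. A well-known test case is the {\em Janus solution} of type IIB supergravity, discovered by Bak, Gutperle and Hirano \cite{BGH}. It is a smooth deformation of $AdS_5\times S^5$, foliated by copies of $AdS_4$, in which the dilaton tends to different constants on the two halves of conformal infinity. It breaks all supersymmetry and is dual to a conformal interface in $\mathcal N=4$ Yang--Mills theory \cite{CFKS}.

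The evidence so far has favored its stability. Freedman, N\'u\~nez, Schnabl and Skenderis \cite{FNSS} extended Witten's argument to this background and obtained positivity of the energy for a broad class of deformations, including those of the metric and the dilaton. Later, Suh \cite{Su} found that it passes the brane-jet test. As far as we know, the validity of \eqref{pm} in the full supergravity theory has remained open.

Here we answer this question in the negative. We consider five-dimensional theories with Lagrangian
\begin{equation}\label{lagr}
R-|d\phi|^2-\tfrac32|d\sigma|^2-U(\sigma),\qquad U(0)=-12,\quad U'(0)=0,
\end{equation}
where $\phi$ is the dilaton, $\sigma$ is a second scalar field and $U$ is smooth. Time-symmetric initial data consist of a Riemannian $4$-manifold $(M,g)$ and two functions $\phi,\sigma$ on $M$. The constraint equations reduce to the vanishing of
\begin{equation}\label{constr}
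\mathcal C=R_g-|d\phi|_g^2-\tfrac32|d\sigma|_g^2-U(\sigma).
\end{equation}
For the potential
\begin{equation}\label{sugra}
U(\sigma)=-12-6\sinh^2\sigma,
\end{equation}
the theory \eqref{lagr} is a consistent truncation of maximal gauged supergravity, and hence of type IIB supergravity on $S^5$; see Remark \ref{trunc}.

The Janus solutions have $\sigma=0$ and depend on a parameter $s_0\in(0,1/3)$, which determines the jump of the dilaton. We denote their static slices by $(M_0,b,\phi_0)$, where $M_0\cong\R^4$. The asymptotic conditions and the mass are given in Definition \ref{defaj} and Proposition \ref{finite}. Our main result is the following.

\begin{theorem}\label{neg}
Let $U$ be given by \eqref{sugra} and let $s_0\in(0,1/3)$. For every $E>0$ there exist $\sigma\in C_c^\infty(M_0)$ and a smooth function $\omega>0$ such that $(M_0,\omega^2b,\phi_0,\sigma)$ is asymptotically Janus, satisfies $\mathcal C=0$ and has mass $\m<-E$.
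\end{theorem}

The field $\sigma$ saturates the Breitenlohner--Freedman bound \cite{BF}, and the energy of such a field is sensitive to its fall-off; see for instance \cite{HHM}. That issue does not arise here, because $\sigma$ has compact support. For small jumps the instability is not detected by the linearized equation for $\sigma$; see Remark \ref{linear}. We stress that the theorem concerns the energy. We do not study the time evolution of these data.

The potential \eqref{sugra} equals $6Q'^2-12Q^2$ with $Q=\cosh\sigma$, which is why \eqref{pm} holds around $AdS_5$. Our second result shows that a small margin in this relation would be enough to preserve \eqref{pm} for small jumps.

\begin{theorem}\label{pos}
Let $s_0\in(0,1/3)$ and suppose that
\begin{equation}\label{strict}
U\geq 6(1+s_0)Q'^2-12Q^2
\end{equation}
for some smooth $Q:\R\to\R$ with $Q(0)=1$. Then $\m\geq0$ for every asymptotically Janus spin manifold with $\mathcal C\geq0$.
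\end{theorem}

\begin{remark}
For $U\equiv-12$ and $Q\equiv1$, Theorem \ref{pos} is the time-symmetric case of the result of \cite{FNSS}. In particular, $\sigma$ cannot vanish identically in Theorem \ref{neg}. The superpotential for the dilaton and the spinor connection used below come from \cite{FNSS}, where additional scalars are also discussed; see \cite{ST} for the complex notation. What we add is the global criterion \eqref{strict}, with a proof that places no restriction on the range of the fields.

As an example, take the potential $U=-3\cosh^2(\eta/2)(5-\cosh\eta)$, $\eta=\sqrt3\,\sigma$, of the type IIB truncation in \cite{GHPT}. For $Q=\cosh(\eta/2)$ one has $U-8Q'^2+12Q^2=\frac32(\cosh\eta-1)^2$, so \eqref{strict} holds for every $s_0$.
\end{remark}

The data in Theorem \ref{neg} contain a large bubble. Its wall is modelled on a Coulomb branch solution \cite{FGPW,BS}, which saturates Witten's inequality around $AdS_5$. For a bubble of size $L$ the terms of order $L^4$ in the mass therefore cancel, and the curvature of the wall contributes $O(L^2)$. We show that the intersection of the wall with the interface contributes a negative amount of order $L^3$. This is a fully back-reacted relative of the brane instability of Seiberg and Witten \cite{SW}.

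Section \ref{secaj} describes the reference space and the asymptotic conditions. In Section \ref{secmass} we define the mass and solve the constraint equation in the conformal class of $b$. Theorem \ref{pos} is proved in Section \ref{secspin}. The proof of Theorem \ref{neg}, which is independent of that section, occupies Section \ref{secneg}.

\section{Asymptotically Janus manifolds}\label{secaj}

Fix $s_0\in(0,1/3)$, put $f_0=(1+s_0)^{-1/2}$, and let $f=f(\rho)$ solve
\begin{equation}\label{ode}
f''=(1-3s)f,\qquad s:=s_0(f_0/f)^8,\qquad f(0)=f_0,\quad f'(0)=0.
\end{equation}
Then $f$ is even, strictly convex and defined on all of $\R$. We have $0<s\leq s_0$ and the first integral
\begin{equation}\label{first}
1+f'^2=(1+s)f^2.
\end{equation}
In particular $|f'|/f\to1$ as $|\rho|\to\infty$. The Janus solution is
\[
d\rho^2+f^2g_{AdS_4},\qquad \phi_0=\int_0^\rho\sqrt{12s}\,d\rho,\qquad \sigma=0.
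\]
Up to $\phi\mapsto\pm\phi+{\rm const}$, these are all the regular members of the family in \cite{BGH} with a finite, non-zero jump. The static slice and the lapse function are
\[
M_0=\R\times\mathbb H^3,\qquad b=d\rho^2+f^2g_{\mathbb H^3},\qquad V=f\cosh r,
\]
where $r$ is the distance to a fixed point of $\mathbb H^3$. Outside Section \ref{secspin}, norms, derivatives and integrals refer to $b$ unless another metric is indicated.

The sectional curvatures of $b$ are $-(1-3s)$ on planes containing $\partial_\rho$ and $-(1+s)$ on planes orthogonal to it. Thus $(M_0,b)$ is a Cartan--Hadamard manifold of bounded geometry. From \eqref{ode} and \eqref{first} one computes
\begin{gather}
R_b-|d\phi_0|^2=-12,\qquad \div(V\nabla\phi_0)=0,\label{stat1}\\
\nabla^2V=V({\rm Ric}_b+4b-d\phi_0\otimes d\phi_0),\label{stat2}\\
\Delta V=4V,\qquad |\nabla V|^2=(1+t)V^2,\qquad t:=s-V^{-2}.\label{stat3}
\end{gather}
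Note that $-1\leq t\leq s_0<1/3$. The function $V$ is proper, and its only critical value is its minimum $f_0$. For $\lambda>f_0$ we set $S_\lambda=\{V=\lambda\}$ and denote by $\nu$ its outward unit normal.

\begin{lemma}\label{vol}
There are bounded functions $\mu,\kappa\geq0$ on $(f_0,\infty)$ such that
\[
\int_{M_0}\Phi(V)=\int\Phi(\lambda)\mu(\lambda)\lambda^2d\lambda,\qquad
\int_{M_0}s\,\Phi(V)=\int\Phi(\lambda)\kappa(\lambda)\lambda\, d\lambda
\]
for all measurable $\Phi\geq0$. As $\lambda\to\infty$ we have $\mu\to2\pi^2$, $\kappa\to\kappa_\infty>0$, and
\begin{equation}\label{area}
\int_{S_\lambda}|\nabla V|=(2\pi^2+o(1))\lambda^4,\qquad |S_\lambda|=O(\lambda^3).
\end{equation}
\end{lemma}

\begin{proof}
After integration over the spheres of $\mathbb H^3$, the volume element becomes $4\pi f^3\sinh^2r\,dr\,d\rho=4\pi f\sqrt{V^2-f^2}\,dV\,d\rho$. Hence
\[
\mu=\frac{4\pi}{\lambda^2}\int_{\{f<\lambda\}}f\sqrt{\lambda^2-f^2}\,d\rho,\qquad
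\kappa=4\pi\int_{\{f<\lambda\}}sf\sqrt{1-f^2/\lambda^2}\,d\rho.
\]
Since $|f'|/f\to1$, the first expression tends to $8\pi\int_0^1\sqrt{1-x^2}\,dx=2\pi^2$. The second increases to $\kappa_\infty=4\pi\int_\R sf\,d\rho\in(0,\infty)$. Finally, $\int_{S_\lambda}|\nabla V|=4\int_{\{V<\lambda\}}V$ and $|\nabla V|^2\geq V^2-1$, which gives \eqref{area}.
\end{proof}

\begin{definition}\label{defaj}
Let $(M,g)$ be a complete, connected $4$-manifold without boundary and let $\phi,\sigma\in C^\infty(M)$. We call $(M,g,\phi,\sigma)$ {\em asymptotically Janus} if the complement of a compact set in $M$ is identified with $\{V>\lambda_0\}\subset M_0$ in such a way that:
\begin{enumerate}
\item for some $\tau>2$, the fields $h:=g-b$, $\phi-\phi_0$ and $\sigma$ are $O(V^{-\tau})$, together with their first two covariant derivatives;
\item the function $V\mathcal C$ is integrable.
\end{enumerate}
\end{definition}

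The threshold $\tau>2$ is the one used in \cite{CH} for asymptotically hyperbolic $4$-manifolds. We regard the identification at infinity as part of the data. In Theorem \ref{neg} it is the identity map.

\begin{remark}\label{trunc}
Maximal gauged supergravity in five dimensions \cite{GRW} admits a consistent truncation to the metric, the dilaton and a positive diagonal matrix ${\rm diag}(X_1,\dots,X_6)$ of determinant one. Its Lagrangian is
\[
R-|d\phi|^2-\frac14\sum|d\log X_i|^2-\sum X_i^2+\frac12\Big(\sum X_i\Big)^2;
\]
see \cite{FGPW,CLP}. The $SO(3)\times SO(3)$-invariant fields have $X_1=X_2=X_3=e^\sigma$ and $X_4=X_5=X_6=e^{-\sigma}$. This gives \eqref{lagr} with the potential \eqref{sugra}. Solutions of the five-dimensional theory lift to solutions of type IIB supergravity \cite{CLP,BHS}. These facts serve only to interpret Theorem \ref{neg} and are not used in any proof.
\end{remark}

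\section{The mass functional and conformal data}\label{secmass}

The mass is obtained by pairing the linearized constraint with the lapse, following the general scheme in \cite{CH,Mi}. Consider the $1$-form
\begin{equation}\label{charge}
\mathbb U(V)=V(\div h-d\tr h)-h(\nabla V,\cdot)+(\tr h)\,dV-2V(\phi-\phi_0)\,d\phi_0.
\end{equation}

\begin{proposition}\label{finite}
For an asymptotically Janus manifold, the limit
\[
\m=\lim_{\lambda\to\infty}\int_{S_\lambda}\mathbb U(V)(\nu)
\]
is a well-defined real number.
\end{proposition}

\begin{proof}
We expand \eqref{constr} around $(b,\phi_0,0)$, where it vanishes. Since $U'(0)=0$, no term is linear in $\sigma$, and we obtain
\begin{align*}
V\mathcal C={}&\div\mathbb U(V)+\big\langle\nabla^2V-(\Delta V)b-V{\rm Ric}_b+V\,d\phi_0\otimes d\phi_0,\,h\big\rangle\\
&+2(\phi-\phi_0)\div(V\nabla\phi_0)+O(V^{1-2\tau}).
\end{align*}
The second and third terms on the right vanish by \eqref{stat1}--\eqref{stat3}. The remainder is integrable by Lemma \ref{vol}, because $\tau>2$. The claim now follows from the divergence theorem.
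\end{proof}

The hypersurfaces $S_\lambda$ are closed, so $\m$ includes the flux through the part of infinity near the interface.

Assume now that $U$ is given by \eqref{sugra}. For $g=\omega^2b$ we have $R_g=\omega^{-3}(R_b\omega-6\Delta\omega)$. By \eqref{stat1}, the equation $\mathcal C=0$ for $(g,\phi_0,\sigma)$ is therefore equivalent to
\begin{equation}\label{lich}
-\Delta\omega-\alpha\omega+\beta\omega^3=0,\qquad
\alpha=2+\tfrac14|\nabla\sigma|^2,\quad\beta=2+\sinh^2\sigma.
\end{equation}

\begin{proposition}\label{conf}
For every $\sigma\in C_c^\infty(M_0)$, equation \eqref{lich} has a smooth positive solution with $\omega^2\leq\sup(\alpha/\beta)$ such that $\omega-1$ and its first two derivatives are $O(V^{-3})$. The data $(M_0,\omega^2b,\phi_0,\sigma)$ are asymptotically Janus, and
\begin{equation}\label{confmass}
\m=6\lim_{\lambda\to\infty}\int_{S_\lambda}\big((\omega-1)\partial_\nu V-V\partial_\nu\omega\big).
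\end{equation}
\end{proposition}

\begin{proof}
By \eqref{stat3},
\[
\Delta V^{-2}=2(3t-1)V^{-2}<0,\qquad \Delta V^{-3}=12tV^{-3}\leq12s_0V^{-3}.
\]
Define $0<c_-\leq1\leq c_+$ by $c_-^2=\inf(\alpha/\beta)$ and $c_+^2=\sup(\alpha/\beta)$. Choose $C$ so large that
\[
\omega_-=\max\{c_-,1-CV^{-2}\},\qquad \omega_+=\min\{c_+,1+CV^{-2}\}
\]
are constant near the support of $\sigma$. Since $\alpha=\beta=2$ off that support, $\omega_-\leq\omega_+$ are a weak subsolution and a weak supersolution of \eqref{lich}. Solving on an exhaustion by compact domains and passing to a limit, we get a smooth solution with $\omega_-\leq\omega\leq\omega_+$.

Outside a compact set, $\Delta(\omega-1)=2\omega(\omega+1)(\omega-1)$, and $2\omega(\omega+1)$ tends to $4>12s_0$ at infinity. The maximum principle yields $|\omega-1|\leq C'V^{-3}$. Interior estimates on unit balls give the same decay for the derivatives, because $b$ has bounded geometry and $|\nabla\log V|$ is bounded. Finally, for $h=(\omega^2-1)b$ we have $\mathbb U(V)=3(\omega^2-1)dV-3V d(\omega^2)$. By \eqref{area}, the terms quadratic in $\omega-1$ do not contribute to the limit. This proves \eqref{confmass}.
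\end{proof}

\section{Spinors and the positive mass inequality}\label{secspin}

In this section $(M,g,\phi,\sigma)$ and $Q$ are as in Theorem \ref{pos}. Since $U(0)=-12$, condition \eqref{strict} forces $Q'(0)=0$.

\subsection{The Lichnerowicz formula with a complex superpotential}
Let $\gamma=\int_0^\rho f^{-1}d\rho$ and
\[
w=e^{i\gamma}(f'+i)/f.
\]
By \eqref{ode} and \eqref{first}, $|w|^2=1+s$ and $dw/d\rho=-4se^{i\gamma}$. As $\phi_0$ is increasing in $\rho$, we may regard $w$ as a function of $\phi$ on the range of $\phi_0$. Then
\begin{equation}\label{wphi}
w_\phi=-\tfrac13\sqrt{12s}\,e^{i\gamma}.
\end{equation}
At both ends of this interval we have $|w|\to1$ and $w_\phi\to0$, and $w_{\phi\phi}$ stays bounded. Extending by constants, we obtain $w\in C^{1,1}(\R,\mathbb C)$ with
\begin{equation}\label{hj}
9|w_\phi|^2=12(|w|^2-1),\qquad |w|^2\leq1+s_0.
\end{equation}
We set $W=Q(\sigma)w(\phi)$.

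Clifford multiplication is denoted by a dot. It is skew-Hermitian, with $X\cdot X=-|X|^2$. The chirality operator $\Gamma$ is a parallel Hermitian involution that anticommutes with it. For $c=c_1+ic_2\in\mathbb C$ put $Z(c)=ic_1+c_2\Gamma$. Then $X\cdot Z(c)$ is Hermitian and $|Z(c)\psi|=|c||\psi|$. If $D$ is the Dirac operator and $\{e_i\}$ is an orthonormal frame, we define
\[
\widehat\nabla_X=\nabla_X+\tfrac12X\cdot Z(W),\qquad
\widehat D=\sum_i e_i\cdot\widehat\nabla_{e_i}=D-2Z(W),
\]
and $\Theta_\psi(X)=\Re\langle\psi,(\widehat\nabla_X+X\cdot\widehat D)\psi\rangle$.

\begin{proposition}\label{weitz}
There is a Hermitian endomorphism $K\geq0$ such that
\begin{equation}\label{wf}
\div_g\Theta_\psi=|\widehat\nabla\psi|^2-|\widehat D\psi|^2+\langle\psi,K\psi\rangle.
\end{equation}
The same holds with $W$ replaced by $-\overline W$.
\end{proposition}

\begin{proof}
Write $Z=Z(W)$, so that
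\[
\Theta_\psi(X)=\Re\langle\psi,(\nabla_X+X\cdot D)\psi\rangle-\tfrac32\langle\psi,X\cdot Z\psi\rangle.
\]
By the Lichnerowicz formula, the first term has divergence $|\nabla\psi|^2-|D\psi|^2+\frac14R_g|\psi|^2$. The second has divergence $3\Re\langle D\psi,Z\psi\rangle-\frac32\sum\langle\psi,e_i\cdot Z(e_iW)\psi\rangle$. On the other hand,
\[
|\widehat\nabla\psi|^2-|\widehat D\psi|^2=|\nabla\psi|^2-|D\psi|^2+3\Re\langle D\psi,Z\psi\rangle-3|W|^2|\psi|^2.
\]
Thus \eqref{wf} holds with $4K=R_g+12|W|^2-6\nabla\phi\cdot Z(W_\phi)-6\nabla\sigma\cdot Z(W_\sigma)$. Young's inequality, \eqref{hj} and \eqref{strict} give
\begin{align*}
4K&\geq R_g-|d\phi|^2-\tfrac32|d\sigma|^2+12|W|^2-9|W_\phi|^2-6|W_\sigma|^2\\
&=\mathcal C+U+12Q^2-6|w|^2Q'^2\geq0.
\end{align*}
This estimate is unchanged under $W\mapsto-\overline W$.
\end{proof}

\subsection{Killing spinors on the reference space}

\begin{lemma}\label{killing}
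On $(M_0,b,\phi_0,0)$ there are $\widehat\nabla$-parallel spinors $\psi_\pm$ with $|\psi_+|^2+|\psi_-|^2=2V$. Each of them satisfies
\begin{equation}\label{bil}
\langle\psi,X\cdot Z(w)\psi\rangle=-X|\psi|^2,\qquad
\langle\psi,X\cdot Z(w_\phi)\psi\rangle=\tfrac13|\psi|^2X\phi_0.
\end{equation}
\end{lemma}

\begin{proof}
In upper half-space coordinates $(x,y)\in\R^2\times(0,\infty)$ on $\mathbb H^3$ we have $b=\Omega^{-2}\delta$, where $\Omega=y/f$ and $\delta=dy^2+y^2d\gamma^2+|dx|^2$ is flat. The local coordinate $ye^{i\gamma}$ identifies vectors tangent to the $(y,\gamma)$-plane with complex numbers. Under this identification,
\[
\nabla^\delta\Omega=e^{i\gamma}(1-if')/f=-iw.
\]
Let $e_1,e_2$ be the $b$-unit vector fields in the $\delta$-parallel directions $-i$ and $1$, let $e_3,e_4$ be those in the $x$-directions, and put $Y(c)=c_1e_1+c_2e_2$. Let $\xi$ be a unit spinor that is constant in this frame. By the conformal change formula for the spin connection, $\psi=\Omega^{-1/2}\xi$ satisfies
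\[
\nabla_X\psi=\tfrac12X\cdot Y(w)\cdot\psi.
\]

The involutions $ie_1\cdot$ and $\Gamma e_2\cdot$ commute. Their four joint eigenspaces are permuted transitively by $e_3\cdot$ and $\Gamma$, so none is trivial. We may thus choose $\xi$ with $e_1\cdot\xi=-i\xi$ and $e_2\cdot\xi=-\Gamma\xi$. Then $Y(c)\cdot\psi=-Z(c)\psi$ for all $c$. Hence $\widehat\nabla\psi=0$, which implies the first identity in \eqref{bil}. The second holds because $Y(w_\phi)=\frac13\nabla\phi_0$ by \eqref{wphi}.

Finally, $|\psi|^2=f/y$. In the hyperboloid model of $\mathbb H^3$, with $x_0=\cosh r$, each of the functions $x_0\pm x_1$ equals $1/y$ in suitable half-space coordinates. These two choices give $\psi_\pm$.
\end{proof}

\subsection{The proof of Theorem \ref{pos}}
The end of $M$ is simply connected. On it we identify the spinor bundles of $b$ and $g$ through the positive symmetric map taking a $b$-orthonormal frame $e_j$ to a $g$-orthonormal frame $\tilde e_j=e_j-\frac12h_{jk}e_k+O(|h|^2)$. Transplant $\psi=\psi_\pm$ to the end and extend it smoothly to $M$. Since $w\in C^{1,1}$ and $Q'(0)=0$,
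\[
\widehat\nabla_{\tilde e_j}\psi=A_j\psi+\tfrac14h_{jk}e_k\cdot Z(w)\psi+\tfrac12(\phi-\phi_0)e_j\cdot Z(w_\phi)\psi+O(V^{\frac12-2\tau}).
\]
Here $w$ and $w_\phi$ are evaluated at $\phi_0$. The term $A_j$ is the linearized difference of the two spin connections and is linear in $\nabla h$. In particular, $\widehat\nabla\psi=O(V^{\frac12-\tau})$ lies in $L^2$.

We insert this expansion into $\Theta_\psi(\tilde e_i)=\sum_j\Re\langle\psi,(\delta_{ij}+e_i\cdot e_j\cdot)\widehat\nabla_{\tilde e_j}\psi\rangle$. By the usual computation \cite{Wi1,CH}, the terms $A_j$ contribute $\frac14|\psi|^2(\div h-d\tr h)(e_i)$. The other two terms contribute
\[
\tfrac14\langle\psi,(h_{ik}e_k-(\tr h)e_i)\cdot Z(w)\psi\rangle-\tfrac32(\phi-\phi_0)\langle\psi,e_i\cdot Z(w_\phi)\psi\rangle.
\]
Comparing with \eqref{charge} and using \eqref{bil}, we find $\Theta_\psi=\frac14\mathbb U(|\psi|^2)+O(V^{1-2\tau})$.

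Let $I(\psi)\in(-\infty,\infty]$ be the integral over $M$ of the right-hand side of \eqref{wf}. The divergence theorem gives
\[
I(\psi_+)+I(\psi_-)=\tfrac12\m.
\]
It also gives $I(\psi)=I(\psi+\chi)\geq-\|\widehat D\psi+\widehat D\chi\|_{L^2}^2$ for every smooth, compactly supported $\chi$. So it suffices to show that $\widehat D(C_c^\infty)$ is dense in $L^2$.

Let $\chi\in L^2$ be orthogonal to this space. The formal adjoint of $\widehat D$ is the operator associated with $-\overline W$. Apply Proposition \ref{weitz} for $-\overline W$ to $\zeta\chi$, where the cut-off functions $\zeta$ exhaust $M$ and $\sup|d\zeta|\to0$. It follows that $\chi$ is parallel for the corresponding connection. Hence $\big|d|\chi|^2\big|\leq|W||\chi|^2$, and $\chi$ is either zero or nowhere zero. At infinity, $|W|\leq2/\sqrt3+o(1)$ and $|\nabla\log V|\geq1-o(1)$. If $\chi\neq0$, integration along the gradient lines of $V$ gives $|\chi|^2\geq cV^{-2}$ on the end, with $c>0$. By Lemma \ref{vol}, this contradicts $\chi\in L^2$. Thus $\chi=0$, and Theorem \ref{pos} follows. \qed

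\section{The negative mass theorem}\label{secneg}

From now on $U$ is given by \eqref{sugra}. The source of the negative mass is the function $t$ in \eqref{stat3}. In hyperbolic space $t=-V^{-2}$ is negative, whereas here Lemma \ref{vol} shows that it is positive on average over $S_\lambda$ for large $\lambda$.

\subsection{The profile of the wall}
Let $F=F(z)$ be defined by
\[
F'=P:=\sqrt{1+F^4},\qquad F(0)=0.
\]
It blows up at $z_*=\int_0^\infty(1+x^4)^{-1/2}dx$. The substitution $x\mapsto1/x$ shows that $z_*=2\ell$, where
\begin{equation}\label{ell}
F(\ell)=1,\qquad \ell=\int_0^1\frac{dx}{\sqrt{1+x^4}}\in\Big[\frac9{10},1\Big).
\end{equation}
Since $F''=2F^3\geq0$, we have $z\leq F\leq zP$. Near zero, $F=z+z^5/10+O(z^9)$. The function $1/F$ solves $(1/F)'=-\sqrt{1+F^{-4}}$, so it extends smoothly to $z_*$ with a simple zero there. The metric $F^{-2}(dz^2+g_{\R^{1,3}})$, with $\sinh\sigma=F^2$, is the $SO(3)\times SO(3)$-invariant Coulomb branch solution of \cite{FGPW}.

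We transplant this profile to the level sets of $V$. For $L>2$ put $z=L/V$, and on $\mathcal D=\{z<z_*\}\subset M_0$ define
\[
\sigma_0=\operatorname{arcsinh}(F^2),\qquad u=z/F,\qquad N=Vu^2.
\]
The functions $u$ and $N$ are smooth up to the compact hypersurface $\partial\mathcal D$, where $N$ and $\nabla N$ vanish. Let $\alpha_0,\beta_0$ be the coefficients in \eqref{lich} associated with $\sigma_0$, so that $\beta_0=1+P^2$. The next lemma says that $u$ solves \eqref{lich}, and $N$ solves its linearization, up to errors proportional to $t$.

\begin{lemma}\label{ident}
On $\mathcal D$ we have
\[
-\Delta u-\alpha_0u+\beta_0u^3=t\,u^3F^4p,\qquad
-\Delta N-\alpha_0N+3\beta_0u^2N=t\,u^2F^4q\,N,
\]
where $p$ and $q$ are functions of $z$ satisfying
\[
\frac{3-P}{1+P}\leq p\leq1,\qquad |q|\leq3.
\]
\end{lemma}

\begin{proof}
Let $\theta=z\,d/dz$. By \eqref{stat3}, a function $\Phi$ of $z$ satisfies
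\[
|\nabla\Phi|^2=(1+t)(\theta\Phi)^2,\qquad \Delta\Phi=(1+t)(\theta^2+\theta)\Phi-4\theta\Phi.
\]
With $k=uP$ we have
\[
\theta u=(1-k)u,\quad \theta k=k+k^2-2u^2,\quad \theta N=(1-2k)N,\quad \theta\sigma_0=2zF.
\]
Therefore $\alpha_0=2+(1+t)(k^2-u^2)$, $\beta_0u^2=k^2+u^2$, and
\begin{align*}
\Delta u/u&=-2+2u^2+t(2-4k+2u^2),\\
\Delta N/N&=-2+2k^2+4u^2+t(2-8k+2k^2+4u^2).
\end{align*}
Writing $G=1/u=F/z$, we obtain the two identities with
\[
F^4p=F^4-2(P-G)^2,\qquad F^4q=8PG-2G^2-3-3P^2.
\]
Both right-hand sides are increasing in $G\in[1,P]$. At $G=1$ they equal $(P-1)(3-P)$ and $8(P-1)-3F^4$. At $G=P$ they equal $F^4$ and $3F^4$. Since $F^4=P^2-1$, the bounds follow.
\end{proof}

The sign of the mass will be decided by the function
\[
B=\frac{3-P}{1+P}-\frac38\,\frac{P^2-1}{P^2+1}.
\]

\begin{lemma}\label{sign}
We have $\int_0^{z_*}uB\,dz>0$.
\end{lemma}

\begin{proof}
Both $u$ and $B$ decrease in $z$. At $z=\ell$ we have $u=\ell$, $P=\sqrt2$ and $B=4\sqrt2-5-\frac18>\frac12$. So the interval $[0,\ell]$ contributes at least $\ell^2/2$. At $P=2$ we have $B=\frac13-\frac9{40}>0$, so $B$ can be negative only where $P>2$. There $(P+1)^2\leq3(P^2-1)=3F^4$. With $x=F^{-2}$, this gives
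\[
B\geq\frac4{P+1}-\frac{11}8\geq\frac{4x}{\sqrt3}-\frac{11}8.
\]
Moreover, $u\,dz=z\,dF/(FP)\leq2\ell F^{-3}dF=\ell\,|dx|$. Hence
\[
\int_0^{z_*}uB\,dz\geq\frac{\ell^2}2-\ell\int_0^\infty\Big(\frac{11}8-\frac{4x}{\sqrt3}\Big)_+dx
=\ell\Big(\frac\ell2-\frac{121\sqrt3}{512}\Big).
\]
This is positive by \eqref{ell}, since $121\sqrt3/512<0.41$.
\end{proof}

\subsection{An upper bound for the mass}
The function $\sigma_0$ blows up at $\partial\mathcal D$ and does not have compact support, so we truncate it at both ends. Fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $(-\infty,-2]$ and $\zeta=1$ on $[-1,\infty)$. For integers $j\geq1$ set $\eta_j=\zeta(j^{-1}\log z)$. Choose smooth functions $T_j$ with $0\leq T_j'\leq1$ that equal the identity on $[0,j]$ and are constant on $[j+1,\infty)$. Define
\[
\sigma_j=\eta_j\,T_j(\sigma_0)\ \text{ on }\mathcal D,\qquad \sigma_j=T_j(j+1)\ \text{ on }M_0\setminus\mathcal D.
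\]
Then $\sigma_j\in C_c^\infty(M_0)$. Let $\m_j$ be the mass of the solution that Proposition \ref{conf} associates with $\sigma_j$.

\begin{proposition}\label{upper}
For each fixed $L>2$,
\begin{equation}\label{ub}
\limsup_{j\to\infty}\m_j\leq6L\int_{\mathcal D}z^3u\,\big(3V^{-2}-sB\big).
\end{equation}
\end{proposition}

\begin{proof}
The integral in \eqref{ub} converges absolutely by Lemma \ref{vol}. Let $\alpha,\beta,\omega$ correspond to $\sigma_j$, and set
\[
J=(\omega-u)\Delta N-N\Delta(\omega-u)=(\omega-u)\Delta N+N\Delta u+N(\alpha\omega-\beta\omega^3).
\]
For fixed $j$, we apply Green's formula on $\mathcal D\cap\{V<\lambda\}$. There is no contribution from $\partial\mathcal D$. On $S_\lambda$ we may replace $N$ by $V$, since $N-V$, $\omega-u$ and their gradients are $O(V^{-3})$. As $u=1-z^4/10+O(z^8)$, we have
\[
(u-1)\partial_\nu V-V\partial_\nu u=(u-1+\theta u)|\nabla V|=\big(-\tfrac12z^4+O(z^8)\big)|\nabla V|.
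\]
By \eqref{area}, the integral of this expression over $S_\lambda$ tends to $-\pi^2L^4$. Together with \eqref{confmass}, this yields
\begin{equation}\label{green}
\frac{\m_j}6+\pi^2L^4=\lim_{\lambda\to\infty}\int_{\mathcal D\cap\{V<\lambda\}}J.
\end{equation}

Next we use convexity to eliminate the unknown function $\omega$. Put
\[
\mathcal E=-\Delta u-\alpha u+\beta u^3,\qquad \mathcal F=-\Delta N-\alpha N+3\beta u^2N.
\]
Since $\omega^3=u^3+3u^2(\omega-u)+(\omega-u)^2(\omega+2u)$ and $\omega>0$, we obtain
\begin{equation}\label{convex}
J=-N\mathcal E-(\omega-u)\mathcal F-\beta N(\omega-u)^2(\omega+2u)\leq-N\mathcal E+\frac{\mathcal F^2}{8\beta uN}.
\end{equation}
We now split $\mathcal D$ into three regions. In what follows, constants may depend on $L$ but not on $j$.

\smallskip
{\em The inner region $\{\sigma_0>j\}$.} We first check that $\omega$ is bounded uniformly in $j$. On $\{z<e^{-j}\}$ the gradient of $\sigma_j$ is uniformly bounded. At any other point where $\nabla\sigma_j\neq0$, we have $\sigma_j\geq\sigma_0-1$ and $|\nabla\sigma_j|^2\leq|\nabla\sigma_0|^2\leq CF^2=C\sinh\sigma_0$. Hence $\alpha/\beta\leq C$ on $M_0$, and Proposition \ref{conf} gives $\omega\leq C$.

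In the inner region, $\alpha N\leq C(1+F^2)F^{-2}\leq C$, and $u$ and $N$ are bounded in $C^2$. The definition of $J$ therefore gives $J\leq C$ there. The volume of this region tends to zero, so its contribution is at most $o(1)$.

\smallskip
{\em The outer region $\{z<e^{-j}\}$.} Write $\eta=\eta_j$ and $\dot\eta=\theta\eta_j$. Since $\sigma_0=z^2+O(z^6)$ and $\theta\sigma_0=2z^2+O(z^6)$,
\begin{align*}
\alpha-\alpha_0&=(1+t)z^4\big((\eta+\tfrac12\dot\eta)^2-1\big)+O(z^8),\\
\beta-\beta_0&=z^4(\eta^2-1)+O(z^8).
\end{align*}
By Lemma \ref{ident}, it follows that
\[
-\mathcal E=z^4\big(\eta\dot\eta+\tfrac14\dot\eta^2\big)+O(|t|z^4+z^8),\qquad \mathcal F=O(Vz^4).
\]
Thus \eqref{convex} gives
\[
J\leq Vz^4\big(\eta\dot\eta+\tfrac14\dot\eta^2\big)+CV\big(|t|z^4+z^8\big).
\]
As $|t|\leq s+V^{-2}$, the last term is integrable on $\mathcal D$ by Lemma \ref{vol}. Its integral over the outer region therefore tends to zero. The first term has integral
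\[
L^4\int\big(\eta\dot\eta+\tfrac14\dot\eta^2\big)\,\mu(L/z)\,\frac{dz}z.
\]
Here $\eta\dot\eta\geq0$, $\int\eta\dot\eta\,dz/z=1/2$ and $\int\dot\eta^2dz/z=O(1/j)$. Also, $\mu(L/z)\to2\pi^2$ uniformly on the support of $\dot\eta$. So the outer region contributes at most $\pi^2L^4+o(1)$. This cancels the term $\pi^2L^4$ in \eqref{green}.

\smallskip
{\em The remaining region.} Here $\sigma_j=\sigma_0$. Since $Nu^3F^4=Lz^3u$, Lemma \ref{ident} and \eqref{convex} give
\[
J\leq Lz^3u\Big(-tp+\frac98\,t^2\,\frac{P^2-1}{P^2+1}\Big).
\]
We have $-tp\leq-s\frac{3-P}{1+P}+V^{-2}$. If $t\geq0$ then $t^2\leq s^2\leq s/3$, and if $t<0$ then $t^2\leq|t|\leq V^{-2}$. Consequently
\[
J\leq Lz^3u\,(3V^{-2}-sB).
\]
Inserting the three estimates into \eqref{green} and letting $j\to\infty$, we obtain \eqref{ub}.
\end{proof}

\subsection{The proof of Theorem \ref{neg}}
By Lemma \ref{vol} and the substitution $\lambda=L/z$, the right-hand side of \eqref{ub} equals
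\[
18L^2\int_0^{z_*}z\,u\,\mu(L/z)\,dz-6L^3\int_0^{z_*}uB\,\kappa(L/z)\,dz.
\]
As functions of $z$, both $u$ and $B$ are bounded and independent of $L$. By dominated convergence, this expression is
\[
-6\Big(\kappa_\infty\int_0^{z_*}uB\,dz+o(1)\Big)L^3\qquad\text{as }L\to\infty.
\]
By Lemma \ref{sign} it tends to $-\infty$. Given $E$, we first choose $L$ and then $j$ so that $\m_j<-E$. The data that Proposition \ref{conf} associates with $\sigma_j$ have all the required properties. \qed

\begin{remark}\label{linear}
The linearized equation for $\sigma$ on the Janus background has potential energy proportional to $\int V(|\nabla\sigma|^2-4\sigma^2)$. This quadratic form is non-negative on $C_c^\infty(M_0)$ when $s_0\leq1/15$. Indeed, for $v=f^{-2}(\cosh r)^{-3/2}$, equations \eqref{ode} and \eqref{first} give
\[
\frac{\div(V\nabla v)}{Vv}=-4+4s-\frac1{4f^2}-\frac9{4V^2}.
\]
Since $sf^2\leq s_0/(1+s_0)\leq1/16$, the right-hand side is at most $-4$. Multiplying by $V\sigma^2$ and integrating by parts proves the claim. Theorem \ref{neg} applies in this range as well, so there the negative mass is a non-linear effect.
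\end{remark}

\end{document}
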